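# Optimum resetting of subdiffusion in a linear potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** A subdiffusive particle spends its time in traps, and a resetting clock that ignores them is wasteful. We study Brownian motion with drift, subordinated by the inverse of an arbitrary strictly increasing subordinator, under resetting that may depend on the whole observed history. We find the least mean time to reach a target over all such protocols. The optimum rule abandons a trap whose age exceeds a position-dependent threshold, and it does not depend on the distance to the target. For unbiased subdiffusion with exponent 1/2 and instantaneous resets, the optimum time is 11.8 times shorter than under the best Poissonian resetting and more than 4.3 times shorter than under the best sharp restart. Both gains diverge as the exponent tends to zero. We also characterize the position-blind rules whose stationary state is the asymmetric Laplace distribution. For log-convex trapping tails, we find the least mean search time compatible with that state. Other potentials and Lévy motion are treated as well.

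**Key words:** stochastic resetting, anomalous diffusion, subordination, first-passage time, optimal control

## 1. Introduction

Returning a random searcher to its starting point creates a nonequilibrium stationary state and can make an infinite mean search time finite [1, 2]. Both effects are known for diffusion with drift [3] and for ordinary subdiffusion with drift [4]. Stanislavsky [5] extended them to drifted Brownian motion time-changed by a general inverse subordinator. Under Poissonian resetting, he obtained an asymmetric Laplace stationary state and optimized the mean time to reach a target over the resetting rate.

Better protocols exist. Among clocks independent of the motion, resetting at fixed intervals (sharp restart) is the best [6–8]. Further gains come from observing the particle, as in position-dependent and adaptive resetting [9–11]. Resets can also be triggered by a spatial threshold [12]. For Markovian motion, optimization over all restart strategies leads to the "grade" of Dumitriu, Tetali and Winkler [13], which Janson and Peres [14] computed for Brownian motion, and to the control equation of De Bruyne and Mori [15]. For trapped motion, recent work concerns competing outcomes under resetting [16] and dynamic programming for equations driven by subdiffusion [17]. To our knowledge, the optimum over all resetting protocols has not been found for subdiffusion.

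We solve this problem here. The proof of optimality uses a submartingale, as in [14]. The decision to abandon a single trap resembles the decision to abandon a stage of a job in Gittins scheduling [18]. The new step is to combine infinitely many such decisions into one nonlinear differential equation. We also compare protocols that share a stationary state, a viewpoint taken in [19] for resetting and equilibrium dynamics.

Section 2 defines the model. Section 3 determines when the stationary state has the Laplace form, and section 4 minimizes the search time with this state fixed. Section 5 gives the unrestricted optimum, which section 6 evaluates for ordinary subdiffusion. Section 7 covers other potentials and Lévy motion.

## 2. Subdiffusion under general resetting

The parent process is $Y(\xi)=\mu\xi+\sqrt{2D}\,B(\xi)$, where $B$ is standard Brownian motion and $\xi$ is the operational time. Let $U(\xi)$ be an independent subordinator with Laplace exponent

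$$\Psi(s)=bs+\int_0^\infty(1-e^{-st})\,\Pi(dt).$$

We assume that $U$ is strictly increasing, so either $b>0$ or $\Pi$ has infinite mass. The particle position is $X(t)=Y(S(t))$, where $S(t)=\inf\{\xi:U(\xi)>t\}$. Each jump of $U$ is a trap, and $t-U(S(t)-)$ is the age of the current trap. For $0\le a\le\infty$, put

$$\nu(a)=\Pi\big((a,\infty)\big),\qquad M(a)=b+\int_0^a\nu(t)\,dt. \tag{2.1}$$

The particle starts at the origin and the target is at $L>0$. We write $\theta$ and $\tau$ for the hitting times of $L$ by $Y$ and $X$. By independence, $U$ almost surely has no jump at $\theta$, so $\tau=U(\theta-)=U(\theta)$. Recall that

$$\mathbb E\,e^{-q\theta}=e^{-z(q)},\qquad z(q)=\frac{L}{2D}\Big[\sqrt{\mu^2+4Dq}-\mu\Big]. \tag{2.2}$$

As in [5], a reset returns the particle to the origin and starts a fresh copy of the motion. We also allow each reset to take a dead time $c\ge0$. The model of [5] has $c=0$.

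A *rule* is a measurable functional $R\in[0,\infty]$ of the path $(X,S)$ and of an independent random variable $\omega$. It gives the time at which the current attempt is abandoned. We require only causality: $R\wedge t=\min(R,t)$ is determined by $\omega$ and the path up to time $t$. A *protocol* chooses a rule for each attempt, possibly using the earlier attempts. The search time $T$ is infinite if no attempt succeeds.

Let $\sigma=S(R)$, and let $P=\mathbb P(\theta\le\sigma,\ \theta<\infty)$ be the probability that an attempt succeeds. If one rule is repeated independently, the usual renewal argument [7] gives

$$\langle T\rangle+c=\frac{\mathbb E(R\wedge\tau)+c}{P}. \tag{2.3}$$

Every rule has a *patience* $a(\xi)$, the time it would wait if an endless trap began at operational time $\xi$. Appendix A shows that $\sigma$ is a stopping time and $a(\xi)$ is predictable in operational time. It also shows that every nonnegative predictable process $\varphi$ satisfies

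$$\mathbb E\int_0^R\varphi(S(t))\,dt=\mathbb E\int_0^\sigma\varphi(\xi)\,M(a(\xi))\,d\xi, \tag{2.4}$$

$$\mathbb E\big[\varphi(\sigma);\ \text{the reset occurs in a trap}\big]=\mathbb E\int_0^\sigma\varphi(\xi)\,\nu(a(\xi))\,d\xi. \tag{2.5}$$

Here $\mathbb E[\,\cdot\,;A]$ is the expectation restricted to the event $A$, and $0\cdot\infty=0$. Thus, per unit of operational time, patience $a$ costs the physical time $M(a)$ and causes resets at the rate $\nu(a)$.

## 3. Asymmetric Laplace stationary state

In this section and the next, $c=0$ and a single rule with $0<\mathbb ER<\infty$ is repeated. The rule is *blind*: it may use $\omega$ and the trapping history $S$, but not the position. Define

$$n(\xi)=\mathbb P(\sigma\ge\xi),\qquad m(\xi)=\mathbb E[M(a(\xi));\ \sigma\ge\xi].$$

By the stationary state we mean the long-run occupation density in the absence of the target. The renewal-reward theorem, equation (2.4) and the independence of $Y$ give

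$$p(x)=\frac1{\mathbb ER}\int_0^\infty G(x,\xi)\,m(\xi)\,d\xi,\qquad \mathbb ER=\int_0^\infty m(\xi)\,d\xi, \tag{3.1}$$

where $G$ is the Gaussian propagator of $Y$.

The function $p(x)e^{-\mu x/2D}$ is even. Hence, if $p$ is an asymmetric Laplace density with its peak at the origin, its left and right decay rates differ by $\mu/D$. It must then equal

$$p_q(x)=\frac{q}{\sqrt{\mu^2+4Dq}}\exp\left[\frac{\mu x-|x|\sqrt{\mu^2+4Dq}}{2D}\right] \tag{3.2}$$

for some $q>0$.

The characteristic function of (3.2) is $q/[q+\eta(k)]$, with $\eta(k)=Dk^2-i\mu k$. That of (3.1) is the Laplace transform of $m/\mathbb ER$ at $\eta(k)$. The points $\eta(k)$, $k>0$, form a curve in the open right half-plane, and an analytic function is determined by its values on this curve. Therefore, *a blind rule has the stationary state $p_q$ if and only if, for some $A>0$,*

$$m(\xi)=Ae^{-q\xi}\quad\text{for almost every }\xi. \tag{3.3}$$

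For such a rule, put $u(\xi)=Ae^{-q\xi}/n(\xi)$. Equation (2.4) gives $\mathbb E(R\wedge\tau)=\mathbb E\int_0^\theta m\,d\xi$, and $P=\mathbb E[n(\theta);\theta<\infty]$. Then (2.3) becomes

$$\langle T\rangle=\frac{1-e^{-z(q)}}{q\,\mathbb E\big[e^{-q\theta}/u(\theta);\ \theta<\infty\big]}. \tag{3.4}$$

Poissonian resetting with rate $r$ has $q=\Psi(r)$, $n=e^{-q\xi}$ and $u=q/r$. In this case, we recover the results of [5], namely (3.2) and

$$\langle T_r\rangle=\frac{e^{z(\Psi(r))}-1}{r}. \tag{3.5}$$

Other rules also satisfy (3.3). Given a positive continuous function $a(\xi)$, let a *timeout* reset the particle as soon as the trap age exceeds $a(S(t))$. Then

$$n(\xi)=\exp\Big[-\int_0^\xi\nu(a(\xi'))\,d\xi'\Big],\qquad m(\xi)=n(\xi)\,M(a(\xi)). \tag{3.6}$$

In particular, every constant timeout with $\nu(a)>0$ produces the state (3.2), with $q=\nu(a)$ and $u=M(a)$.

## 4. Fastest search with a given stationary state

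We now minimize (3.4) over all blind rules with the state $p_q$. In this section, $\nu$ is assumed positive and log-convex, with $\nu(0)=\infty$. This covers stable, tempered stable and gamma subordinators and their sums.

Define $N$ by $N(M(a))=\nu(a)$. Its slope at $M(a)$ is $(\ln\nu)'(a)$, so $N$ is decreasing and convex. Let $a_q$ solve $\nu(a_q)=q$, and put $u_q=M(a_q)$.

Apply (2.5) to indicators of intervals, and then use Jensen's inequality. Almost everywhere on $\{n>0\}$,

$$-n'(\xi)\ge\mathbb E[\nu(a(\xi));\ \sigma\ge\xi]\ge n(\xi)\,N(u(\xi)).$$

In particular, $u>b$ almost everywhere. The function $\ln u+q\xi=\ln A-\ln n$ is nondecreasing, so its increments are at least the integrals of its derivative. For $\xi_1<\xi_2$ with $n(\xi_2)>0$, this gives

$$\ln u(\xi_2)-\ln u(\xi_1)\ge\int_{\xi_1}^{\xi_2}[N(u(\xi))-q]\,d\xi. \tag{4.1}$$

Introduce

$$H(y)=\int_b^y\frac{dy'}{y'\,[N(y')-q]},\qquad b<y<u_q. \tag{4.2}$$

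If $H$ is finite, it increases from zero to infinity, and we let $u_*$ be its inverse function. If the integral diverges at its lower limit, which requires $b=0$, we put $u_*=0$.

We claim that $u(\xi)\ge u_*(\xi)$ for all $\xi>0$. Only the case of finite $H$ and $u(\xi)<u_q$ needs proof. Suppose that $u$ exceeds $u_q$ somewhere before $\xi$, and let $\xi_1$ be the supremum of such points. Since $u$ has no downward jumps, $u(\xi_1)\ge u_q$. The integrand in (4.1) is nonnegative on $(\xi_1,\xi)$, so $u(\xi)\ge u_q$, a contradiction.

Thus $u\le u_q$ on $[0,\xi]$. By (4.1), $H(u)$ is nondecreasing on $(0,\xi]$ and has derivative at least one almost everywhere. Hence $H(u(\xi))\ge\xi$, which proves the claim.

The bound is sharp. For $0<\varepsilon<a_q$, solve

$$u_\varepsilon'=u_\varepsilon\,[N(u_\varepsilon)-q],\qquad u_\varepsilon(0)=M(\varepsilon), \tag{4.3}$$

and use the timeout $a(\xi)=M^{-1}(u_\varepsilon(\xi))$. Equation (3.6) gives $m'/m=-q$, so the stationary state is exactly $p_q$ for every $\varepsilon$. As $\varepsilon\to0$, the functions $u_\varepsilon$ decrease to $u_*$. By monotone convergence, *the blind rules with stationary state $p_q$ satisfy*

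$$\inf\langle T\rangle=\frac{1-e^{-z(q)}}{q\,\mathbb E\big[e^{-q\theta}/u_*(\theta);\ \theta<\infty\big]}, \tag{4.4}$$

*and the timeouts (4.3) approach this value for all targets at once.* An infinite denominator means that the infimum is zero.

The value (4.4) is strictly below the Poissonian time for the same state. Indeed, a constant $u$ obeys (4.1) only if $u\ge u_q$, whereas $u_*<u_q$.

## 5. Optimum resetting

We return to an arbitrary $\Psi$ and allow all protocols. Suppose that a reset loses progress worth a time $w$. By (2.4) and (2.5), the relevant cost per unit of operational time is

$$g(w)=\min_{0\le a\le\infty}\,[M(a)+w\,\nu(a)],\qquad w>0. \tag{5.1}$$

The minimum exists by lower semicontinuity. Let $\hat a(w)$ be the smallest minimizer. It is nondecreasing, because a threshold below $\hat a(w)$ is strictly worse than $\hat a(w)$ and remains so when $w$ grows.

The function $g$ is concave and nondecreasing, with $g(0+)=b$. Moreover,

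$$w\,\Psi(1/w)\le g(w)\le2w\,\Psi(1/w). \tag{5.2}$$

The lower bound follows by integrating $t\wedge a+w\mathbf 1_{\{t>a\}}\ge w(1-e^{-t/w})$ against $\Pi(dt)$. The upper bound follows by averaging the bracket in (5.1) over an exponential $a$ with mean $w$.

First let $c>0$. Consider a nonnegative, nondecreasing $C^1$ function $W$ on the line such that

$$DW''+\mu W'=g(W)\quad\text{where }W>0,\qquad W(0)=c. \tag{5.3}$$

To construct it, write $W'=v(W)$, which leads to

$$Dvv'+\mu v=g(w),\qquad v(0)=0. \tag{5.4}$$

Appendix B shows that (5.4) has exactly one solution that is positive for $w>0$, and that $\int^\infty dw/v=\infty$. Put $\ell=\int_0^c dw/v$, which may be infinite. Define $W$ by $\int_c^{W(x)}dw/v=x$ for $x>-\ell$, and by $W=0$ for $x\le-\ell$. This function satisfies (5.3), and $W''$ is locally bounded.

Take any rule and let $\zeta=\sigma\wedge\theta$. Itô's formula applies to $W$, since $W'$ is locally Lipschitz. It shows that $W(Y(\xi\wedge\zeta))$ is a submartingale with values in $[0,W(L)]$. Its almost sure limit $Z$ satisfies

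$$\mathbb EZ-c=\mathbb E\int_0^\zeta g(W)\,\mathbf 1_{\{W>0\}}\,d\xi,$$

where $W$ under the integral is evaluated at $Y(\xi)$. The integral has finite mean, and $g(w)>0$ for $w>0$. Hence $Z=0$ on $\{\zeta=\infty\}$, and

$$
\begin{aligned}
W(L)P+\mathbb E[W(Y(\sigma));\sigma<\theta]-c
&=\mathbb E\int_0^\zeta g(W)\,\mathbf 1_{\{W>0\}}\,d\xi\\
&\le\mathbb E\int_0^\zeta\big[M(a(\xi))+W\,\nu(a(\xi))\big]\,d\xi\\
&\le\mathbb E(R\wedge\tau)+\mathbb E[W(Y(\sigma));\sigma<\theta].
\end{aligned}\tag{5.5}
$$

The first inequality is (5.1). The second uses (2.4) with $\varphi=\mathbf 1_{\{\xi\le\theta\}}$ and (2.5) with $\varphi=W(Y(\xi))\mathbf 1_{\{\xi\le\theta\}}$, together with the absence of a trap at $\theta$. Cancelling the common finite term, we obtain

$$\mathbb E(R\wedge\tau)+c\ge W(L)\,P. \tag{5.6}$$

Now take any protocol with $\langle T\rangle<\infty$. Then $T+c$ is the sum of $R\wedge\tau+c$ over the attempts made, and exactly one attempt succeeds. Apply (5.6) to each attempt, conditionally on the earlier ones, and sum. This gives $\langle T\rangle\ge W(L)-c$.

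To reach this bound, use the rule

$$\text{reset when }X(t)\le-\ell,\quad\text{or when the trap age exceeds }\hat a\big(W(X(t))\big). \tag{5.7}$$

For $\xi<\sigma$ it has $W>0$ and $a(\xi)=\hat a(W(Y(\xi)))$, so the first inequality in (5.5) is an equality. Traps that outlast their threshold occur at the rate $\nu(\hat a(W))\le g(W)/W$. This rate is bounded on $\{W\ge\delta\}$ for each $\delta>0$, so such traps cannot accumulate where $W>0$. Every reset therefore occurs in a trap or at a point where $W=0$, and the second inequality is an equality too. Equality in (5.6) implies $P>0$, and (2.3) gives $\langle T\rangle=W(L)-c$.

We have proved the main result. *For every strictly increasing subordinator, every drift and every $c>0$, the least mean search time $T^*$ over all protocols is given by*

$$\boxed{\ \int_c^{\,c+T^*}\frac{dw}{v(w)}=L\ } \tag{5.8}$$

*with $v$ defined by (5.1) and (5.4). The rule (5.7) attains it for all $L>0$ simultaneously.*

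The searcher thus needs to know on which side the target lies, but not how far away it is.

Now let $c=0$. If $\int_0 dw/v$ converges at zero, the construction of $W$ and the lower bound remain valid with $\ell=0$. Conversely, the rule designed for a dead time $c'>0$ takes no longer when the dead time is removed. Letting $c'\to0$ shows that (5.8) gives the infimum for $c=0$. If the integral diverges, the same limit gives $T^*=0$.

Appendix B shows that $v(w)$ is comparable to $w\sqrt{\Psi(1/w)}$ near zero. Consequently, *for instantaneous resets and any drift,*

$$T^*>0\quad\Longleftrightarrow\quad\int_1^\infty\frac{ds}{s\sqrt{\Psi(s)}}<\infty. \tag{5.9}$$

An integral test of this type governs the strong maximum principle for semilinear equations [20].

The gamma subordinator, $\Psi(s)=\ln(1+s)$, fails the test. For it, even the Poissonian time (3.5) tends to zero as $r\to\infty$. The existence of a finite optimum rate, stated in [5], therefore needs a growth condition on $\Psi$.

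## 6. Ordinary subdiffusion in potential

Let $\Psi(s)=s^\alpha$ with $0<\alpha<1$. Then

$$\nu(a)=\frac{a^{-\alpha}}{\Gamma(1-\alpha)},\qquad M(a)=\frac{a^{1-\alpha}}{\Gamma(2-\alpha)}.$$

First, fix the stationary state produced by Poissonian resetting with rate $r$, so that $q=r^\alpha$. We find $u_q=\rho_\alpha q/r$, where

$$\rho_\alpha=\frac{1}{(1-\alpha)\,\Gamma(1-\alpha)^{1/\alpha}}<1. \tag{6.1}$$

The inequality follows from the strict log-convexity of $\Gamma$, in the form $\Gamma(1)<\Gamma(1-\alpha)^{1-\alpha}\Gamma(2-\alpha)^\alpha$. By (3.4), the constant timeout $a_q$ keeps the state and multiplies the mean search time by $\rho_\alpha$, for any drift and target. For example, $\rho_{1/2}=2/\pi$.

With $\gamma=\alpha/(1-\alpha)$, equation (4.2) gives $u_*(\xi)=u_q(1-e^{-\gamma q\xi})^{1/\gamma}$. A binomial expansion turns (4.4) into

$$\inf\langle T\rangle=\rho_\alpha\langle T_r\rangle\left[1+\sum_{j=1}^\infty\frac{\Gamma(j+1/\gamma)}{j!\,\Gamma(1/\gamma)}\,e^{z(q)-z((1+j\gamma)q)}\right]^{-1}. \tag{6.2}$$

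Next, consider the unrestricted optimum. Equation (5.1) yields

$$\hat a(w)=\alpha w,\qquad g(w)=K_\alpha w^{1-\alpha},\qquad K_\alpha=\frac{\alpha^{-\alpha}}{\Gamma(2-\alpha)}. \tag{6.3}$$

For $x>0$, $W(x)$ is the least mean time needed to reset and come back to $x$. The particle should therefore leave a trap after waiting the fraction $\alpha$ of that time.

For $\mu=0$, equations (5.4) and (5.8) integrate to

$$T^*=\left[c^{\alpha/2}+\alpha L\sqrt{\frac{K_\alpha}{2(2-\alpha)D}}\right]^{2/\alpha}-c. \tag{6.4}$$

At $\alpha=1$ and $c=0$, this reduces to the known Brownian optimum $L^2/2D$ [9, 14].

For $\mu>0$, write (5.4) as $Dv'=g/v-\mu$. If $v$ lies outside the band $(1\pm\delta)g/\mu$, it moves toward the band with a slope bounded away from zero. Since $g'(w)\to0$, it eventually enters the band and stays there. Thus $v\sim g/\mu$ at large $w$, and

$$T^*\sim\left(\frac{\alpha K_\alpha L}{\mu}\right)^{1/\alpha},\qquad L\to\infty. \tag{6.5}$$

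We now compare the optimum with three established classes of protocols, taking $c=0$.

For Poissonian resetting with $\mu=0$, the least value of (3.5) is

$$T_{\rm P}=\left(\frac{L^2}{D}\right)^{1/\alpha}\min_{z>0}\frac{e^z-1}{z^{2/\alpha}},$$

and the minimizer solves $1-e^{-z}=\alpha z/2$ [4, 5]. At $\alpha=1/2$,

$$T_{\rm P}\approx0.209\,\frac{L^4}{D^2},\qquad T^*=\frac{L^4}{18\pi D^2},\qquad\frac{T_{\rm P}}{T^*}\approx11.8. \tag{6.6}$$

As $\alpha\to0$, the minimizer tends to infinity, so the minimum over $z$ is asymptotic to $(e\alpha/2)^{2/\alpha}$. Also $\Gamma(2-\alpha)^{1/\alpha}\to e^{\gamma_E-1}$, where $\gamma_E$ is Euler's constant. Therefore

$$\frac{T_{\rm P}}{T^*}\sim\alpha\exp\left(\frac2\alpha+\gamma_E-\frac32\right)\to\infty. \tag{6.7}$$

No clock independent of the motion can close this gap. For such a clock, (2.3) is a ratio of averages over deterministic reset times $t$, so it is at least the best sharp-restart time $T_{\rm sharp}$ [6, 7]. Replace a deterministic $t$ by an exponential time with mean $t$. The numerator of (2.3) does not increase, by Jensen's inequality, and the denominator falls by at most a factor $e$. Hence $T_{\rm sharp}\ge T_{\rm P}/e$. For $\mu=0$, the ratio $T_{\rm sharp}/T^*$ thus exceeds $4.3$ at $\alpha=1/2$ and diverges as $\alpha\to0$.

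Finally, consider a locally bounded position-dependent rate $r(x)$ and any drift. Given $Y$, an attempt survives to operational time $\xi$ with probability $\exp[-\int_0^\xi r(Y)^\alpha d\xi']$. A trap of length $t$ takes a mean time $(1-e^{-rt})/r$, whose integral against $\Pi$ is $r^{\alpha-1}$. Thus (2.4) and (2.5) hold, for $\varphi$ depending only on $Y$, with $M$ and $\nu$ replaced by $r^{\alpha-1}$ and $r^\alpha$.

The argument (5.5) then applies with $g$ replaced by

$$\min_{r>0}\,(r^{\alpha-1}+wr^\alpha)=\rho_\alpha^{-\alpha}K_\alpha w^{1-\alpha}.$$

The corresponding solution of (5.3) is $W/\rho_\alpha$. Every such rate therefore has $\langle T\rangle\ge T^*/\rho_\alpha>T^*$, so resetting rates based on the position alone cannot approach the optimum.

## 7. Other potentials and Lévy motion

The proof of (5.5)–(5.7) uses only the properties of $W$ listed with (5.3). It does not require a constant drift. Let $\mu(x)$ be any locally Lipschitz drift for which $Y$ does not explode, and let $c>0$. Appendix B constructs $W$ in this case and defines $\ell$ by $\{W>0\}=(-\ell,\infty)$. Hence *in every such potential, $T^*=W(L)-c$, and the rule (5.7) is optimum for all $L>0$.*

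Sections 3 and 4 extend in another direction. Let $Y$ be a symmetric $\beta$-stable Lévy motion with an added drift, $0<\beta<2$, so that $\eta(k)=\mathcal D|k|^\beta-i\mu k$. The same analyticity argument shows that (3.3) is equivalent to the stationary characteristic function $q/[q+\eta(k)]$. This is the asymmetric Linnik law found for Poissonian resetting in [5].

The inequality $u\ge u_*$ does not involve $Y$. Therefore (4.4) and (6.2) remain valid when $\theta$ is the first passage above $L$ and $z(q)=-\ln\mathbb Ee^{-q\theta}$. The optimizing timeouts are the same as for Brownian motion.

## 8. Conclusions

We have found the least mean search time of subordinated drift-diffusion over all causal resetting protocols. The trapping statistics enter through the single function (5.1). In a linear potential, the answer is the quadrature (5.8) of the solution of a first-order equation. The optimum is attained when resets take a positive time. For instantaneous resets it is an infimum, which is positive exactly under condition (5.9).

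The asymmetric Laplace state is not specific to Poissonian resetting. Condition (3.3) describes all blind rules that produce it. For log-convex trapping tails of infinite mass, growing timeouts preserve this state and approach the shortest search time that a blind rule can have with it. The corresponding constrained problem for other tails is not solved here.

## A. Derivation of two integral relations

Let $\mathcal F_\xi$ be the usual filtration generated by $\omega$ and by $Y$ and $U$ up to operational time $\xi$. Consider the frozen path

$$t\mapsto\big(Y(S(t)\wedge\xi),\ S(t)\wedge\xi\big).$$

As a random element of the space of continuous paths, it is $\mathcal F_\xi$-measurable and continuous in $\xi$. The value $R^\xi$ of the rule on this path is therefore predictable, and so is

$$a(\xi)=\max\{R^\xi-U(\xi-),\,0\}.$$

For blind rules only the second coordinate is needed, so $Y$ may have jumps.

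The frozen and true paths agree up to time $U(\xi)$. Causality gives

$$R\wedge U(\xi)=R^\xi\wedge U(\xi). \tag{A.1}$$

Consequently, $\{\xi\le\sigma\}=\{R\ge U(\xi-)\}=\{R^\xi\ge U(\xi-)\}$. The indicator of this event is predictable, and $\sigma$ is a stopping time.

Let $\Delta(\xi)=U(\xi)-U(\xi-)$. By (A.1), the time spent in a trap at $\xi\le\sigma$ is $\Delta(\xi)\wedge a(\xi)$. The reset occurs in this trap, meaning $U(\xi-)\le R<U(\xi)$, exactly when $\Delta(\xi)>a(\xi)$. Since $S$ maps Lebesgue measure to $dU$, we have pathwise

$$\int_0^R\varphi(S(t))\,dt=b\int_0^\sigma\varphi(\xi)\,d\xi+\sum_{\xi\le\sigma}\varphi(\xi)\,[\Delta(\xi)\wedge a(\xi)],$$

$$\varphi(\sigma)\,\mathbf 1_{\{\text{reset in a trap}\}}=\sum_{\xi\le\sigma}\varphi(\xi)\,\mathbf 1_{\{\Delta(\xi)>a(\xi)\}}.$$

The compensation formula [21] states that, for nonnegative predictable $F$,

$$\mathbb E\sum_{\xi:\,\Delta(\xi)>0}F(\xi,\Delta(\xi))=\mathbb E\int_0^\infty d\xi\int_0^\infty F(\xi,t)\,\Pi(dt).$$

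Applying it to both sums and using $b+\int(t\wedge a)\,\Pi(dt)=M(a)$ proves (2.4) and (2.5).

## B. Solutions of the nonlinear equation

For constant $\mu$, put $h=Dv^2/2$ and $g(0)=b$. Consider

$$h'=g(w)-\mu\sqrt{2\max(h,0)/D},\qquad h(0)=0.$$

The right-hand side is continuous and grows sublinearly in $h$, so Peano's theorem gives a global solution. At any $w>0$ with $h\le0$, we have $h'=g>0$. Hence $h$ can neither become negative nor vanish for $w>0$. This gives a positive solution of (5.4).

Two positive solutions obey $D(v_1-v_2)'=g\,(1/v_1-1/v_2)$. Their distance cannot increase, and it vanishes at zero, so they coincide.

For $\mu=0$, the solution is $v_0(w)=[(2/D)\int_0^w g]^{1/2}$. In general, $D(v-v_0)'=g\,(1/v-1/v_0)-\mu$, which implies

$$|v(w)-v_0(w)|\le|\mu|\,w/D. \tag{B.1}$$

Concavity and monotonicity give $wg(w)/2\le\int_0^wg\le wg(w)$. By (5.2), $v_0$ is thus comparable to $w\sqrt{\Psi(1/w)}$. At large $w$ we obtain $v=O(w)$, so $\int^\infty dw/v=\infty$. At small $w$ we have $\Psi(1/w)\to\infty$, so (B.1) gives $v\sim v_0$. These are the facts used in section 5.

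For a variable drift and $c>0$, solve (5.3) to the left of the origin with $W(0)=c$ and $W'(0)=s\ge0$, for as long as $W>0$. The concave function $g$ is locally Lipschitz on $(0,\infty)$, so the solution depends continuously on $s$. With $I(x)=\exp[D^{-1}\int_0^x\mu(y)\,dy]$, the equation reads

$$D\,(IW')'=I\,g(W)>0. \tag{B.2}$$

Let $\mathcal A$ be the set of slopes $s$ for which $W'$ becomes negative. Let $\mathcal B$ be the set for which $W$ reaches zero with a positive slope. These sets are disjoint because $IW'$ is increasing.

The set $\mathcal A$ is open in $[0,\infty)$ and contains $s=0$. The right-hand side of (B.2) is bounded on compact intervals while $0<W\le c$. It follows that $\mathcal B$ contains all large $s$. It also follows that $\mathcal B$ is open, since a solution that comes close enough to zero with its slope bounded below must reach zero with a positive slope.

By connectedness, some $s$ belongs to neither set. The corresponding solution is nondecreasing. Either it stays positive on the whole negative half-line, or it reaches zero with zero slope at a point $-\ell$ and is continued by zero. To the right of the origin, it increases by (B.2) and exists globally because $g$ grows at most linearly. This is the required function $W$.

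## References

1. Evans M. R., Majumdar S. N., Phys. Rev. Lett., 2011, **106**, 160601.
2. Evans M. R., Majumdar S. N., Schehr G., J. Phys. A, 2020, **53**, 193001.
3. Ray S., Mondal D., Reuveni S., J. Phys. A, 2019, **52**, 255002.
4. Kuśmierz Ł., Gudowska-Nowak E., Phys. Rev. E, 2019, **99**, 052116.
5. Stanislavsky A. A., Condens. Matter Phys., 2023, **26**, 43501, arXiv:2303.15428.
6. Luby M., Sinclair A., Zuckerman D., Inf. Process. Lett., 1993, **47**, 173.
7. Pal A., Reuveni S., Phys. Rev. Lett., 2017, **118**, 030603.
8. Chechkin A., Sokolov I. M., Phys. Rev. Lett., 2018, **121**, 050601.
9. Evans M. R., Majumdar S. N., J. Phys. A, 2011, **44**, 435001.
10. Keidar T. D., Blumer O., Hirshberg B., Reuveni S., Nat. Commun., 2025, **16**, 7259.
11. Keidar T. D., Reuveni S., Preprint arXiv:2608.27090, 2026.
12. Das R., Majumdar S. N., Pal A., Preprint arXiv:2609.24438, 2026.
13. Dumitriu I., Tetali P., Winkler P., SIAM J. Discrete Math., 2003, **16**, 604.
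14. Janson S., Peres Y., SIAM J. Discrete Math., 2012, **26**, 537, arXiv:1005.4275.
15. De Bruyne B., Mori F., Phys. Rev. Research, 2023, **5**, 013122.
16. Pal S., Das R., Pal A., Preprint arXiv:2604.01986, 2026.
17. Zhang S., Chen Z.-Q., Preprint arXiv:2612.47124.
18. Scully Z., Harchol-Balter M., Scheller-Wolf A., Preprint arXiv:1805.06865, 2018.
19. Evans M. R., Majumdar S. N., Mallick K., J. Phys. A, 2013, **46**, 185001.
20. Vázquez J. L., Appl. Math. Optim., 1984, **12**, 191.
21. Bertoin J., *Lévy Processes*, Cambridge University Press, Cambridge, 1996.
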